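\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathbb D}
\newcommand{\w}{\omega}
\renewcommand{\k}{\kappa}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\bcl}{\operatorname{cl}_\beta}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cfw}[1]{\mathrm{cf}[#1]^\omega}
\newcommand{\nonM}{\mathrm{non}(\mathcal M)}
\newcommand{\non}[1]{\mathrm{non}(\mathcal M_{#1})}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\tr}[1]{[\![#1]\!]}
\newcommand{\cc}{\mathfrak c}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\gch}{\mathsf{GCH}}
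\newcommand{\sch}{\mathsf{SCH}}

\begin{document}

\title[Uniformity without metrizability]{The uniformity of a meager ideal, without metrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\non X$ be the least size of a non-meager subset of a space $X$ without isolated points, and let $\k$ be the least $\pi$-weight of a nonempty open subset of $X$. Brian proved that $\non X=\cfw\k\cdot\non{\mathbb R}$ when $X$ is completely metrizable. We prove this equality for every \v Cech-complete $X$ with $\k>t(X)^{\aleph_0}$, where $t$ denotes tightness, and for every countably tight \v Cech-complete $X$ with $\k\geq\non{\mathbb R}$. With one further combinatorial factor, we obtain exact formulas for all infinite products of countably tight \v Cech-complete spaces and for all \v Cech-complete groups.

We also show in $\zfc$ that the equality fails for some compact space, answering a question of Brian. If $\pi$-weight is replaced by density, then its validity for all \v Cech-complete spaces is independent of $\zfc$.
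\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are Tychonoff. If $X$ is a nonempty Baire space without isolated points, then its meager subsets form a proper $\sigma$-ideal $\M_X$ containing the singletons. The \emph{uniformity number} of this ideal is
$$\non X\,=\,\min\{|Z| : Z\sub X\text{ and }Z\notin\M_X\}.$$
We abbreviate $\M_{\mathbb R}$ to $\M$.

We write $w$, $\pi w$, $d$, $c$, $\chi$ and $t$ for weight, $\pi$-weight, density, cellularity, character and tightness, all taken to be at least $\aleph_0$. If $\varphi$ is one of these functions, then
$$\varphi_\downarrow(X)\,=\,\min\{\varphi(U) : U\sub X\text{ is nonempty and open}\}.$$
For an infinite cardinal $\k$, the cofinality of $([\k]^\w,\sub)$ is denoted $\cfw\k$. It is non-decreasing in $\k$, equals $1$ for $\k=\aleph_0$, and is at least $\k$ otherwise. Also $\k^{\aleph_0}=\cfw\k\cdot\cc$.

The main theorem of Brian's paper \cite{Brian} says that if $X$ is completely metrizable without isolated points, and $\k=\pi w_\downarrow(X)=w_\downarrow(X)$, then
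\begin{equation}\tag{$*$}
\non X\,=\,\cfw\k\cdot\nonM.
\end{equation}
For locally compact spaces he obtains the inequality $\leq$, but no lower bound. He observes that the inequality is consistently strict, and asks whether $(*)$ can hold for all compact spaces of uniform $\pi$-weight \cite[Question 5.4]{Brian}. Completely metrizable spaces and locally compact spaces are both \emph{\v Cech-complete}, that is, $G_\delta$ in their \v Cech--Stone compactifications. This suggests the following.

\begin{question*}
For which \v Cech-complete spaces does $(*)$ hold, and what takes its place for the others?
\end{question*}

Our main theorem, in Section~\ref{sec:tight}, supplies the missing lower bound. For every \v Cech-complete $X$ without isolated points, with $\k=\pi w_\downarrow(X)$,
$$\cfw\k\,\leq\,\cfw{t(X)}\cdot\non X.$$
Brian's upper bound extends easily to these spaces (Section~\ref{sec:upper}), and so
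\begin{align*}
\non X&=\cfw\k\cdot\nonM &&\text{if }\k>t(X)^{\aleph_0},\\
\non X&=\cfw\k\cdot\nonM &&\text{if }t(X)=\aleph_0\text{ and }\k\geq\nonM,\\
\cfw\k\leq\non X&\leq\cfw\k\cdot\nonM &&\text{if }t(X)=\aleph_0.
\end{align*}
The last two lines apply, for example, to first countable, sequential, and Corson compacta. The method of \cite{Brian}, which is to pass to a co-meager copy of $\k^\w$, is not available here: a Corson compactum need not have any dense metrizable subspace \cite{Tod}. We adapt instead the free sequence argument behind Shapirovskii's theorem that countably tight compacta have point-countable $\pi$-bases (\cite{Sh80}; see also \cite{JS}).

In Section~\ref{sec:products} we prove exact formulas with no restriction on the cardinals involved. We define a cardinal $\inj(\theta)$ in terms of functions $\theta\to\w$, with $\inj(\aleph_0)=1$, and show that
$$\non X\,=\,\cfw\k\cdot\inj(\theta)\cdot\nonM$$
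in each of the following cases.
\begin{itemize}
\item[$\circ$] $X$ is a product of $\theta\geq\aleph_0$ countably tight \v Cech-complete spaces, each with at least two points, and $\k$ is the supremum of $\pi w_\downarrow$ over the countable subproducts.
\item[$\circ$] $X$ is a non-discrete \v Cech-complete group, $\theta=\chi(X)$, and $\k=c_\downarrow(X)$.
\end{itemize}
The space $\k^\w$ is the simplest instance of the first case. At the other extreme are the Cantor cubes, whose meager ideals were studied by Kraszewski \cite{Kra}.

Section~\ref{sec:general} concerns arbitrary \v Cech-complete spaces. An elementary estimate answers Brian's question negatively, and shows that under $\gch$ the formula $(*)$ is always correct if one takes $\k=d_\downarrow(X)$.

Finally, Section~\ref{sec:examples} shows that the restrictions above are needed. The hypothesis $\k\geq\nonM$ cannot be dropped. Assuming the consistency of a supercompact cardinal, countable tightness cannot be weakened to countable $\pi$-character, nor $\k>t(X)^{\aleph_0}$ to $\k>t(X)\cdot\cc$. And the factor $\inj(\theta)$ cannot be eliminated: cardinal arithmetic and $\nonM$ together do not determine $\non X$, even for $X=\{0,1\}^{\w_3}$.

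\section{Upper bounds for a \v Cech-complete space}\label{sec:upper}

Cardinals used as spaces are discrete, and $\D=\{0,1\}$. In a power of a discrete space, $\tr s$ is the set of points extending the finite partial function $s$. Whenever $X$ is \v Cech-complete, we fix open sets $G_n\sub\beta X$ with $X=\bigcap_{n\in\w}G_n$. We write $\cl A$ for closure in $X$ and $\bcl A$ for closure in $\beta X$. \v Cech-complete spaces are Baire $k$-spaces, and the class is closed under open subspaces and countable products \cite[Section 3.9]{Eng}.

Let $f:Y\to X$ be a function, not necessarily continuous, and let $U\sub Y$ and $V\sub X$ be nonempty open sets. Say that $U$ \emph{spreads over} $V$ if $U\cap f^{-1}(W)$ has nonempty interior for every nonempty open $W\sub V$. Call $f$ \emph{spreading} if $Y$ spreads over $X$, and every nonempty open subset of $Y$ spreads over some nonempty open subset of $X$. For example, continuous open surjections are spreading.

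\begin{lemma}\label{lem:spread}\
\begin{enumerate}
\item A spreading map sends non-meager sets to non-meager sets.
\item Any product of spreading maps is spreading.
\item If $Y$ has $\lambda\geq1$ pairwise disjoint nonempty open sets, then there is a spreading map $Y\to\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $N\sub X$ be nowhere dense and let $U\sub Y$ be nonempty and open. Choose $V$ over which $U$ spreads, and a nonempty open $W\sub V\setminus N$. The interior of $U\cap f^{-1}(W)$ is nonempty and misses $f^{-1}(N)$. Thus preimages of nowhere dense sets are nowhere dense, and (1) follows.

For (2), let $f_i:Y_i\to X_i$ be spreading and let $\prod_iU_i$ be a nonempty basic open set. Choose $V_i$ over which $U_i$ spreads, taking $V_i=X_i$ when $U_i=Y_i$. If $\prod_iW_i$ is a nonempty basic open subset of $\prod_iV_i$, then every $U_i\cap f_i^{-1}(W_i)$ has nonempty interior, and all but finitely many of these sets equal $Y_i$. Hence $\prod_iU_i$ spreads over $\prod_iV_i$.

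For (3), enlarge one of the open sets so that their union is dense. Any function with constant value $\xi$ on the $\xi^{\text{th}}$ set is spreading.
\end{proof}

The next lemma is a variant of \cite[Lemma 5.1]{Brian}, with essentially the same proof.

\begin{lemma}\label{lem:tree}
If $X$ is nonempty and \v Cech-complete and $\pi w(X)\leq\k$, then there is a spreading map $\k^\w\to X$.
\end{lemma}

\begin{proof}
Define nonempty open sets $V_s$ for $s\in\k^{<\w}$, starting with $V_\emptyset=X$. Given $V_s$, let $\langle V_{s^\frown\alpha}:\alpha<\k\rangle$ list, possibly with repetitions, a $\pi$-base for $V_s$ consisting of sets $W$ with $\cl W\sub V_s$ and $\bcl W\sub G_{|s|}$. For $x\in\k^\w$, the set $\bigcap_n\bcl V_{x\restriction n}$ is nonempty and contained in $X$, so it equals $\bigcap_nV_{x\restriction n}$. Choose $f(x)$ in this set. Then $f$ maps each $\tr s$ into $V_s$, and it follows that $\tr s$ spreads over $V_s$.
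\end{proof}

\begin{theorem}\label{thm:upper}
If $X$ is \v Cech-complete without isolated points and $\k=\pi w_\downarrow(X)$, then $\non X\leq\cfw\k\cdot\nonM$.
\end{theorem}

\begin{proof}
Apply the two lemmas to a nonempty open set of $\pi$-weight $\k$, and use Brian's formula $(*)$ for the space $\k^\w$.
\end{proof}

\section{Uniformity for a space of small tightness}\label{sec:tight}

In $\k^\w$ the sets $\{x:\xi\in\mathrm{range}(x)\}$, for $\xi<\k$, are dense and open, and each point lies in only countably many of them. This is the source of the factor $\cfw\k$ in Brian's lower bound. We shall use tightness to produce a similar family.

Recall that $t(X)\leq\tau$ means that every point in the closure of a set $A$ is in the closure of a subset of $A$ of size at most $\tau$. A \emph{local $\pi$-base} at $x$ is a family of nonempty open sets such that every neighborhood of $x$ contains one of them. Shapirovskii \cite{Sh75} proved that every point of a compact space $K$ has a local $\pi$-base of size at most $t(K)$. We need the following routine consequence.

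\begin{lemma}\label{lem:density}
If $X$ is \v Cech-complete, then $\pi w(X)\leq d(X)\cdot t(X)$.
\end{lemma}

\begin{proof}
It suffices to find a local $\pi$-base of size at most $t(X)$ at each $x\in X$, since the union of such families over a dense set is a $\pi$-base.

Choose open neighborhoods $H_n$ of $x$ in $\beta X$ with $\bcl H_{n+1}\sub H_n\cap G_n$. Then $K=\bigcap_nH_n$ is a compact subset of $X$. Let $\mathcal W$ be a local $\pi$-base at $x$ in $K$, of size at most $t(K)\leq t(X)$. For $W\in\mathcal W$, choose an open $O_W\sub\beta X$ meeting $K$ such that $K\cap\bcl O_W\sub W$. Each set $X\cap O_W\cap H_n$ is nonempty and open in $X$. If $N$ is an open neighborhood of $x$ in $\beta X$, then $W\sub N$ for some $W\in\mathcal W$, and by compactness $\bcl O_W\cap\bcl H_n\sub N$ for some $n$. So these sets form a local $\pi$-base at $x$.
\end{proof}

The second case of the next proof uses Shapirovskii's method. In a non-compact space, small tightness does not rule out long free sequences, so we arrange for the relevant free sequence to lie in a compact set.

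\begin{lemma}\label{lem:order}
Let $X$ be \v Cech-complete, with $t(X)\leq\tau<\k=\pi w(X)=\pi w_\downarrow(X)$. There are a nonempty open $U\sub X$, a co-meager $Y\sub X$, and open sets $U_\alpha\sub U$ for $\alpha<\k$, such that
\begin{enumerate}
\item every nonempty open subset of $U$ meets $U_\alpha$ for $\k$ many $\alpha$, and
\item every point of $Y$ belongs to $U_\alpha$ for at most $\tau$ many $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $n$, let $\A_n$ be a maximal disjoint family of nonempty open sets $A\sub X$ with $\bcl A\sub G_n$. Its union is dense, so $Y=\bigcap_n\bigcup\A_n$ is co-meager. The family $\A=\bigcup_n\A_n$ is point-countable and has size at most $\k$. If every nonempty open set meets $\k$ members of $\A$, take $U=X$ and let the $U_\alpha$ enumerate $\A$ without repetition.

Otherwise, fix a nonempty open $U$ such that
$$\A'\,=\,\{A\in\A : A\cap U\neq\emptyset\}$$
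has size less than $\k$. Let $\langle V_\alpha:\alpha<\k\rangle$ list a $\pi$-base for $U$, with each member appearing $\k$ times. Fix a point $p(O)\in O$ for every nonempty open $O\sub X$.

We choose the $U_\alpha$ recursively. At stage $\alpha$, let $P_\alpha$ be the set of all points $p(O)$, where $O$ is a nonempty intersection of finitely many members of $\A'\cup\{U_\eta:\eta<\alpha\}$. As $\k$ is uncountable, $|P_\alpha|<\k$. By Lemma~\ref{lem:density} we have $d(V_\alpha)=\k$, so there is a nonempty open $U_\alpha$ with
$$\cl{U_\alpha}\,\sub\,V_\alpha\setminus\cl{P_\alpha}.$$
This completes the recursion. Clearly (1) holds, and the sets $P_\alpha$ increase with $\alpha$.

Suppose (2) fails. Then there are $x\in Y$ and $S\sub\k$ of order type $\tau^+$ such that $x\in U_\alpha$ for all $\alpha\in S$. Let $A_n$ be the member of $\A_n$ containing $x$. Since $x\in U$, each $A_n$ is in $\A'$. Moreover $K=\bigcap_n\bcl A_n$ is a compact subset of $X$.

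Fix $\alpha\in S$. Every finite intersection of members of
$$\{A_n:n\in\w\}\cup\{U_\eta:\eta\in S\cap\alpha\}$$
contains $x$, and therefore meets $P_\alpha$. By the compactness of $\beta X$, and because $K\sub X$, there is a point
$$q_\alpha\,\in\,K\cap\cl{P_\alpha}\cap\bigcap_{\eta\in S\cap\alpha}\cl{U_\eta}.$$
By the compactness of $K$, there is a point $q$ in the closure of every tail of $\langle q_\alpha:\alpha\in S\rangle$. Then $q\in\cl{U_\eta}$ for all $\eta\in S$. On the other hand, $t(X)\leq\tau$ gives some $\gamma\in S$ with
$$q\,\in\,\cl{\{q_\alpha:\alpha\in S\cap\gamma\}}\,\sub\,\cl{P_\gamma}.$$
This contradicts $\cl{U_\gamma}\cap\cl{P_\gamma}=\emptyset$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be \v Cech-complete without isolated points, and let $\k=\pi w_\downarrow(X)$ and $\tau=t(X)$. Then
$$\cfw\k\,\leq\,\cfw\tau\cdot\non X.$$
\end{theorem}

\begin{proof}
Let $Z\sub X$ be non-meager. By the Banach Category Theorem, there is a nonempty open $X'\sub X$ such that $Z$ is non-meager in every nonempty open subset of $X'$. Shrinking $X'$, assume that $\pi w(X')=\pi w_\downarrow(X')=\lambda$. Then $\lambda\geq\k$. If $\lambda\leq\tau$ there is nothing to prove, so suppose $\lambda>\tau$. Apply Lemma~\ref{lem:order} to $X'$, obtaining $U$, $Y$ and $\langle U_\alpha:\alpha<\lambda\rangle$.

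Let $\B$ be a $\pi$-base for $U$ of size $\lambda$. By (1) and a recursion of length $\lambda$, there is an injection $e:\B\times\lambda\to\lambda$ such that $U_{e(V,\xi)}$ meets $V$ for all $V$ and $\xi$. For each $\xi<\lambda$ the set
$$D_\xi\,=\,\bigcup_{V\in\B}U_{e(V,\xi)}$$
is dense and open in $U$. By (2) and the injectivity of $e$, the set $S_z=\{\xi<\lambda:z\in D_\xi\}$ has size at most $\tau$ for every $z\in Y$.

If $A\in[\lambda]^\w$, then $Y\cap\bigcap_{\xi\in A}D_\xi$ is co-meager in $U$. It therefore contains some $z\in Z$, and $A\sub S_z$. Hence
$$[\lambda]^\w\,=\,\bigcup_{z\in Z\cap Y}[S_z]^\w.$$
Taking a cofinal family in each $[S_z]^\w$, we get $\cfw\k\leq\cfw\lambda\leq\cfw\tau\cdot|Z|$.
\end{proof}

\begin{corollary}\label{cor:main}
With $X$, $\k$ and $\tau$ as above, suppose that $\tau=\aleph_0$ or $\cfw\tau<\cfw\k$. Then
$$\cfw\k\,\leq\,\non X\,\leq\,\cfw\k\cdot\nonM.$$
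In particular, $(*)$ holds if $\k>\tau^{\aleph_0}$, or if $\tau=\aleph_0$ and $\k\geq\nonM$.
\end{corollary}

\begin{proof}
The inequalities follow from Theorems~\ref{thm:upper} and~\ref{thm:main}. The two bounds coincide when $\k\geq\nonM$. If $\k>\tau^{\aleph_0}$, then $\cfw\tau\cdot\nonM\leq\tau^{\aleph_0}<\k\leq\cfw\k$, so the bounds apply and coincide.
\end{proof}

\section{Uniformity for products and groups}\label{sec:products}

Let $\theta$ be an infinite cardinal. A \emph{block sequence} in $\theta$ is a sequence $\langle I_n:n\in\w\rangle$ of pairwise disjoint nonempty finite subsets of $\theta$. Define $\inj(\theta)$ to be the least size of a family $\F$ of functions $\theta\to\w$ with the following property: for every block sequence, some $f\in\F$ is injective on $\bigcup_{n\in a}I_n$ for some infinite $a\sub\w$.

The stronger requirement that every countable set be mapped injectively by a member of $\F$ was used by Burke in connection with the null ideal of $\D^\theta$; see \cite[\S523]{Fre}. The familiar bounds for such families are as follows.

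\begin{lemma}\label{lem:inj}
We have $\inj(\theta)\leq\cfw\theta$. If $\lambda$ is infinite and $\theta\leq2^\lambda$, then $\inj(\theta)\leq\lambda^{\aleph_0}$. Both bounds are witnessed by families satisfying the stronger requirement.
\end{lemma}

\begin{proof}
For the first bound, choose a function injective on $A$ for each $A$ in a cofinal subset of $[\theta]^\w$. For the second, identify $\theta$ with a subset of $\mathcal P(\lambda)$. For each countable $b\sub\lambda$, and each injection $e$ from a countable subset of $\mathcal P(b)$ into $\w$, take the function $x\mapsto e(x\cap b)$, with value $0$ where this is undefined. These functions suffice, because any countably many distinct subsets of $\lambda$ have distinct traces on some countable $b$.
\end{proof}

The next proof uses the standard description of co-meager subsets of the Cantor space by matching on blocks (see \cite[Section 2.2]{BJ}).

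\begin{lemma}\label{lem:cube}
$\non{\w^\theta}=\non{\D^\theta}=\inj(\theta)\cdot\nonM$.
\end{lemma}

\begin{proof}
We first find a non-meager subset of $\D^\theta$ of size at most $\inj(\theta)\cdot\nonM$. Let $\F$ witness $\inj(\theta)$, let $Y\sub\D^\w$ be non-meager of size $\nonM$, and put
$$Z\,=\,\{y\circ f : y\in Y,\ f\in\F\}.$$
Let $O_0\supseteq O_1\supseteq\cdots$ be dense open subsets of $\D^\theta$. There are a block sequence $\langle I_n\rangle$ and functions $p_n:I_n\to\D$ with $\tr{p_n}\sub O_n$. Indeed, given $J=\bigcup_{m<n}I_m$, consider the finitely many $s:J\to\D$ in turn, each time extending a nonempty finite function $p$, with domain disjoint from $J$, so that $\tr{s\cup p}\sub O_n$. The final $p$ serves as $p_n$.

Choose $f\in\F$ and an infinite $a$ such that $f$ is injective on $\bigcup_{n\in a}I_n$. For $n\in a$, the conditions $y\circ f\supseteq p_n$ prescribe the values of $y$ on pairwise disjoint finite sets. So co-meager many $y\in\D^\w$ satisfy infinitely many of them. For such a $y\in Y$ we have $y\circ f\in Z\cap\bigcap_nO_n$. Thus $Z$ is non-meager.

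Next, Lemma~\ref{lem:spread} gives a spreading map from $\D^\theta\approx(\D^\w)^\theta$ to $\w^\theta$. Hence $\non{\w^\theta}\leq\non{\D^\theta}$.

Finally, let $\F\sub\w^\theta$ be non-meager. Projecting to $\w^\w$ shows that $|\F|\geq\nonM$. Given a block sequence, fix an injection $e:\bigcup_nI_n\to\w$. The functions that agree with $e$ on infinitely many $I_n$ form a co-meager set, which must meet $\F$. Thus $|\F|\geq\inj(\theta)$.
\end{proof}

As in \cite{Brian}, we use Shelah's theorem that, for uncountable $\k$, some stationary subset of $[\k]^\w$ has size $\cfw\k$ (see \cite{She,Shi}). For $\theta=\aleph_0$ the following argument is Brian's.

\begin{lemma}\label{lem:power}
For infinite $\k$ and $\theta$, $\non{\k^\theta}\leq\cfw\k\cdot\inj(\theta)\cdot\nonM$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cube} we may assume $\k$ is uncountable. Fix a stationary $\mathcal S\sub[\k]^\w$ of size $\cfw\k$. For $A\in\mathcal S$, choose $Z_A$ non-meager in $A^\theta$ and of size $\inj(\theta)\cdot\nonM$. We show that $\bigcup_{A\in\mathcal S}Z_A$ is non-meager in $\k^\theta$.

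Let $O_n$, for $n\in\w$, be dense open subsets of $\k^\theta$. By stationarity, there is a countable elementary submodel $N$ of a sufficiently large $H(\Theta)$, containing $\k$, $\theta$ and all the $O_n$, such that $A=N\cap\k\in\mathcal S$.

Let $p$ be a finite partial function from $\theta$ to $A$, and fix $n$. Then $p\rest N\in N$, so there is a finite partial function $q\in N$ extending $p\rest N$ with $\tr q\sub O_n$. The domain of $q$ is contained in $N$ and its range in $A$. Therefore $p\cup q$ is a function with values in $A$. This shows that $O_n\cap A^\theta$ is dense in $A^\theta$. It is also relatively open, so $Z_A$ meets $\bigcap_nO_n$.
\end{proof}

\begin{theorem}\label{thm:product}
Let $X=\prod_{i<\theta}X_i$, where $\theta$ is an infinite cardinal and each $X_i$ is \v Cech-complete with at least two points. Let
$$\k\,=\,\sup\Big\{\pi w_\downarrow\Big(\prod_{i\in J}X_i\Big) : J\in[\theta]^\w\Big\}.$$
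If every $X_i$ is countably tight, then
$$\non X\,=\,\cfw\k\cdot\inj(\theta)\cdot\nonM.$$
More generally, this holds if $\cfw\tau$ is less than the right-hand side, where $\tau=\sup_it(X_i)$.
\end{theorem}

\begin{proof}
Write $X_J=\prod_{i\in J}X_i$ and $\k_J=\pi w_\downarrow(X_J)$. Continuous open surjections do not raise $\pi$-weight, so $\k_J$ is non-decreasing in $J$, and $\pi w_\downarrow(X_i)\leq\k$ for every $i$.

Only finitely many $X_i$ have $\pi$-weight greater than $\k$. For otherwise we could take $J$ to consist of such indices; every nonempty open subset of $X_J$ projects onto some whole factor, so $\k_J>\k$. Consequently $X$ has a nonempty basic open set $\prod_iU_i$ with $\pi w(U_i)\leq\k$ for all $i$. Lemmas~\ref{lem:spread} and~\ref{lem:tree} give a spreading map from $\k^\theta\approx(\k^\w)^\theta$ to this set. The upper bound now follows from Lemma~\ref{lem:power}.

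Each $X_i$ has two disjoint nonempty open sets, so there is a spreading map $X\to\D^\theta$. By Lemma~\ref{lem:cube}, $\inj(\theta)\cdot\nonM\leq\non X$. In view of the hypothesis on $\tau$, it remains only to show that $\cfw\k\leq\cfw\tau\cdot\non X$.

By a theorem of Malykhin, a countable product of compact spaces of tightness at most $\tau$ has tightness at most $\tau$ (see \cite[3.12.8]{Eng}). So for $J\in[\theta]^\w$, every compact subset of $X_J$ has tightness at most $\tau$. As $X_J$ is a $k$-space, $t(X_J)\leq\tau$. Theorem~\ref{thm:main} and the projection $X\to X_J$ give
$$\cfw{\k_J}\,\leq\,\cfw\tau\cdot\non{X_J}\,\leq\,\cfw\tau\cdot\non X.$$
If $\k=\k_J$ for some $J$, we are done. Otherwise $\k$ is a limit cardinal, and $\cf(\k)>\w$ because $[\theta]^\w$ is closed under countable unions. Every countable subset of $\k$ is then contained in some $\k_J$, so
$$\cfw\k\,\leq\,\k\cdot\sup_J\cfw{\k_J}\,=\,\sup_J\cfw{\k_J},$$
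and again we are done.
\end{proof}

For example, if $X$ is any countably tight \v Cech-complete space with at least two points, then
$$\non{X^\w}\,=\,\cfw{\pi w(X)}\cdot\nonM.$$
By Lemma~\ref{lem:inj}, the factor $\inj(\theta)$ may be omitted from the theorem when $\theta\leq\k$, or when $\k\geq\cc$ and $\theta\leq2^\k$. It may also be omitted when $\theta\leq\aleph_2$, since Kraszewski \cite{Kra} proved that $\non{\D^\theta}=\nonM$ for these $\theta$.

We reduce the case of groups to that of products, using three classical facts.
\begin{itemize}
\item[$\circ$] A \v Cech-complete group $G$ has a compact subgroup $K$, with a countable base of neighborhoods in $G$, such that the coset space $G/K$ is completely metrizable \cite[Section 4.3]{AT}. It follows that $\chi(G)=\chi(K)$ \cite[3.1.E]{Eng}.
\item[$\circ$] (Peter--Weyl) Every neighborhood of the identity in a compact group contains the kernel of a continuous finite-dimensional unitary representation.
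\item[$\circ$] (Gleason \cite{Gle}) The orbit map of a free continuous action of a compact Lie group on a Tychonoff space is a locally trivial bundle.
\end{itemize}

\begin{theorem}\label{thm:group}
If $G$ is a non-discrete \v Cech-complete topological group, then
$$\non G\,=\,\cfw{c_\downarrow(G)}\cdot\inj(\chi(G))\cdot\nonM.$$
In particular, $\non G=\inj(\chi(G))\cdot\nonM$ if $G$ is locally compact.
\end{theorem}

\begin{proof}
Let $\theta=\chi(G)$. If $\theta=\aleph_0$, then $G$ is completely metrizable and this is Brian's theorem. So assume $\theta>\aleph_0$, and fix $K$ as above.

Choose $\theta$ representations of $K$ whose kernels have trivial intersection. Well-order them, and discard each one whose kernel contains the intersection of the earlier kernels. Let $\langle\rho_\alpha:\alpha<\gamma\rangle$ list those remaining. They still embed $K$ into a product of metrizable groups, so $|\gamma|=\theta$. Put
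$$K_\alpha=K\cap\bigcap_{\eta<\alpha}\ker\rho_\eta,\qquad Y_\alpha=G/K_\alpha,\qquad L_\alpha=K_\alpha/K_{\alpha+1}.$$
Then $Y_\gamma=G$, and each $L_\alpha$ is a nontrivial, possibly finite, compact Lie group.

Call a bijection \emph{good} if both it and its inverse preserve the property of having nonempty interior. We construct good bijections
$$\psi_\alpha:\,Y_\alpha\,\to\,P_\alpha=Y_0\times\prod_{\eta<\alpha}L_\eta\qquad(\alpha\leq\gamma)$$
that commute with the natural projections. Let $\psi_0$ be the identity.

Suppose $\psi_\alpha$ is given. The group $L_\alpha$ acts freely on $Y_{\alpha+1}$ by right multiplication, and the orbit map is the projection $p:Y_{\alpha+1}\to Y_\alpha$. By Gleason's theorem, $p$ is trivial over a dense open set $O$, namely the union of a maximal disjoint family of trivializing open sets. Extend a trivialization $p^{-1}(O)\to O\times L_\alpha$ to a fiber-preserving bijection $Y_{\alpha+1}\to Y_\alpha\times L_\alpha$. This is good, since it restricts to a homeomorphism between dense open sets. Compose it with the good bijection $\psi_\alpha\times\mathrm{id}$ to obtain $\psi_{\alpha+1}$.

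Suppose $\alpha$ is a limit ordinal. By compactness, a decreasing sequence of cosets of the $K_\eta$, for $\eta<\alpha$, intersects in a coset of $K_\alpha$. Also, if an open $O\sub G$ contains $gK_\alpha$, then it contains $WK_\eta$ for some $\eta<\alpha$ and some neighborhood $W$ of $g$. Thus $Y_\alpha$ is the inverse limit of the $Y_\eta$, and the maps $\psi_\eta$ induce a bijection $\psi_\alpha$. It is good because, in both $Y_\alpha$ and $P_\alpha$, the preimages of open sets from earlier stages form a base.

A set $N$ is nowhere dense if and only if every set with nonempty interior has a subset with nonempty interior that misses $N$. So good bijections preserve meagerness in both directions. They also preserve $c_\downarrow$, which can be computed from disjoint families of sets with nonempty interior. We may therefore replace $G$ by $P_\gamma$.

Let $\k=w_\downarrow(Y_0)=c_\downarrow(Y_0)$. Theorem~\ref{thm:product}, with the factor $Y_0$ omitted if it is a singleton, gives $\non{P_\gamma}=\cfw\k\cdot\inj(\theta)\cdot\nonM$. Projecting to $Y_0$ shows that $c_\downarrow(P_\gamma)\geq\k$. Equality holds because a product of spaces of density at most $\k$ has cellularity at most $\k$ \cite[2.3.17]{Eng}. Finally, if $G$ is locally compact then so is $Y_0$, and $\k=\aleph_0$.
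\end{proof}

\section{Arbitrary \v Cech-complete spaces}\label{sec:general}

When $t(X)<\pi w_\downarrow(X)$, Lemma~\ref{lem:density} shows that $\pi w_\downarrow(X)=d_\downarrow(X)$. In general these cardinals differ, and it is the density that matters. We use the Singular Cardinals Hypothesis, $\sch$, through its consequence that for $\delta\geq\cc$ the power $\delta^{\aleph_0}$ equals $\delta$ if $\cf(\delta)>\w$, and $\delta^+$ otherwise.

\begin{theorem}\label{thm:density}
Let $X$ be \v Cech-complete without isolated points, and let $\delta=d_\downarrow(X)$. Then $\delta\leq\non X\leq\delta^{\aleph_0}$, and the first inequality is strict if $\cf(\delta)=\w$. Consequently
$$\non X\,=\,\cfw\delta\cdot\nonM$$
holds under $\sch$ whenever $\delta\geq\cc$, and under $\mathsf{CH}+\sch$ for every such $X$.
\end{theorem}

\begin{proof}
Every set of size less than $\delta$ is nowhere dense. If $\cf(\delta)=\w$, then every set of size $\delta$ is a countable union of such sets. This proves the lower bounds.

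For the upper bound, pass to an open subspace and assume $X$ has a dense set $D$ of size $\delta$. For each sequence in $D$ having a cluster point in $X$, choose one. Let $Z$ be the set of chosen points, so that $|Z|\leq\delta^{\aleph_0}$. Given dense open sets $O_n$, choose decreasing nonempty open sets $V_n$ with $\cl{V_n}\sub O_n$ and $\bcl V_n\sub G_n$, and choose $x_n\in D\cap V_n$. This sequence has a cluster point in $\beta X$, and all its cluster points lie in $\bigcap_n\bcl V_n\sub\bigcap_nO_n$. Hence $Z$ meets $\bigcap_nO_n$, and $Z$ is non-meager.

If $\sch$ holds and $\delta\geq\cc$, these bounds give $\non X=\delta^{\aleph_0}=\cfw\delta\geq\nonM$. Under $\mathsf{CH}$ the only remaining case is $\delta=\aleph_0$, where $\non X=\aleph_1=\nonM$.
\end{proof}

In particular, the answer to \cite[Question 5.4]{Brian} is no.

\begin{corollary}
There is a compact space $X$, all of whose nonempty open subsets have the same $\pi$-weight $\k$, such that $\non X<\cfw\k\cdot\nonM$.
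\end{corollary}

\begin{proof}
Let $\k=\cc^+$ and $X=\D^\k$. Every nonempty open subset of $X$ has $\pi$-weight $\k$, while $d(X)\leq\cc$ by the Hewitt--Marczewski--Pondiczery theorem. So $\non X\leq\cc^{\aleph_0}=\cc<\k$.
\end{proof}

\section{Three consistent examples}\label{sec:examples}

The first two examples are spaces of paths through trees. Let $\mu$ be an infinite cardinal. By a \emph{$\mu^+$-Suslin tree} we mean a rooted tree of height $\mu^+$, without chains or antichains of size $\mu^+$, in which every node has infinitely many immediate successors and has extensions on all higher levels. For such a tree $T$, let $X_T$ be the set of nonempty downward closed chains in $T$. It is a closed subspace of $\D^T$.

\begin{lemma}\label{lem:Suslin}
The compact space $X_T$ has no isolated points, $t(X_T)\leq\mu$, and
$$\non{X_T}\,=\,d_\downarrow(X_T)\,=\,\pi w_\downarrow(X_T)\,=\,\mu^+.$$
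If every chain in $T$ of uncountable cofinality has infinitely many minimal upper bounds, then every point of $X_T$ has a countable local $\pi$-base.
\end{lemma}

\begin{proof}
For $u\in T$ let $C_u=\{p\in X_T:u\in p\}$. A basic neighborhood of $p$ has the form $N=C_u\setminus\bigcup_{s\in F}C_s$, where $u\in p$ and $F\sub T\setminus p$ is finite. Suppose $E$ is an infinite antichain of nodes above $u$, all of whose strict predecessors are in $p$. Some $v\in E$ has no member of $F$ above or equal to it, and then $C_v\sub N$.

Taking $E$ to consist of immediate successors of $u$, we see that the sets $C_v$ form a $\pi$-base. In particular there are no isolated points. If $p$ has a countable cofinal subset, then $\aleph_0$ immediate successors of each node in that subset give a local $\pi$-base at $p$. If $p$ has uncountable cofinality, then any $\aleph_0$ minimal upper bounds of $p$ do so.

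Each point of $X_T$ has size at most $\mu$. So any $\mu$ points are contained in a bounded part of $T$, and form a nowhere dense set. Hence $\mu^+\leq d_\downarrow(X_T)\leq\pi w_\downarrow(X_T)\leq|T|=\mu^+$, and $\mu^+\leq\non{X_T}$.

If $O$ is dense and open, there is a maximal antichain of nodes $v$ with $C_v\sub O$. It has size at most $\mu$, so $C_v\sub O$ for all $v$ of sufficiently large height. The same is therefore true of a countable intersection of dense open sets. Choosing a point from each $C_v$ gives a non-meager set of size $\mu^+$.

Finally, let $p\in\cl A$. Closing off in $\w$ steps, find $B\sub A$ and $S\sub T$, both of size at most $\mu$, such that $p\cup\bigcup B\sub S$ and $B$ meets every neighborhood of $p$ determined by finitely many coordinates in $S$. Then $p\in\cl B$. Thus $t(X_T)\leq\mu$.
\end{proof}

Recall that a $\mu^+$-Knaster forcing preserves $\mu^+$-Suslin trees, since its product with such a tree is $\mu^+$-cc.

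\begin{theorem}\label{thm:trees}
In each of the following statements $X$ is a compact space without isolated points, and $\k=\pi w_\downarrow(X)=d_\downarrow(X)$.
\begin{enumerate}
\item It is consistent that there is a countably tight $X$ with
$$\non X=\k=\aleph_1<\nonM.$$
\item It is consistent, relative to a supercompact cardinal, that there is an $X$ of countable $\pi$-character with
$$t(X)\cdot\cc\,<\,\k\,=\,\non X\,<\,\cfw\k.$$
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), add $\aleph_2$ random reals to a model containing an $\aleph_1$-Suslin tree $T$. The tree remains Suslin and $\nonM\geq\aleph_2$. Take $X=X_T$.

For (2), let $\mu$ be supercompact and indestructible by $<\!\mu$-directed closed forcing \cite{Lav}. Add a Cohen subset of $\mu^+$, so that $\diamondsuit$ holds on $\{\alpha<\mu^+:\cf(\alpha)=\mu\}$. From this and $\mu^{<\mu}=\mu$, Jensen's construction gives a $\mu^+$-Suslin tree $T$ in which every chain of size less than $\mu$ has an upper bound (see \cite{BR}). Next add $\mu^{++}$ Cohen subsets of $\mu$. This forcing is $\mu^+$-Knaster and $<\!\mu$-directed closed, so it preserves both properties of $T$ and the supercompactness of $\mu$. Call the resulting model $W$.

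Now force over $W$ with Prikry forcing for a normal measure on $\mu$ (see \cite[Chapter 21]{Jech}). This is $\mu^+$-Knaster, so $T$ remains Suslin. Cardinals are preserved, and $\mu$ becomes a strong limit of cofinality $\w$. Thus $\cc<\mu$ and
$$\cfw{\mu^+}\,\geq\,\cfw\mu\,=\,\mu^{\aleph_0}\,=\,2^\mu\,\geq\,\mu^{++}.$$

We claim that chains in $T$ of uncountable cofinality still have upper bounds. Such a chain has cofinality $\nu<\mu$. Let $\dot f$ name an increasing cofinal $\nu$-sequence in it. By completeness and normality, there is a measure one set $A$ such that, whenever a condition with stem $s$ decides $\dot f(\xi)$, so does $(s,A\setminus(\max s+1))$. The Prikry sequence is eventually in $A$. So each $\dot f(\xi)$ is decided by one of the countably many conditions of this form in the generic filter, and one of them decides $\nu$ values. The chain therefore has a cofinal subset of size $\nu$ in $W$, which proves the claim.

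Let $T'$ be obtained from $T$ by deleting the nonzero limit levels. A chain in $T'$ of uncountable cofinality has a minimal upper bound in $T$, on a limit level. The immediate successors of that node are minimal upper bounds in $T'$. By Lemma~\ref{lem:Suslin}, $X=X_{T'}$ is as required, with $\k=\mu^+$.
\end{proof}

So neither $\mathsf{CH}$ nor $\sch$ can simply be omitted from Theorem~\ref{thm:density}. The last example shows that the density formula can also fail in the other direction, for a separable compact group. It may be compared with the theorem of Gitik and Shelah \cite{GS}, proved from large cardinals, that $\gch$ below $\aleph_\w$ together with $2^{\aleph_\w}=\aleph_{\w+2}$ does not determine the density of the countable box topology on $\D^{\aleph_\w}$. No large cardinals are needed here.

\begin{theorem}\label{thm:cubes}
Assume $\gch$. Let $\lambda$ be an uncountable cardinal and $\theta=\lambda^{++}$. There are two ccc extensions with the same cardinal exponentiation and the same values of $\cfw\k$ for all $\k$, both satisfying $\cc=\theta$ and $\nonM=\aleph_1$, such that $\non{\D^\theta}=\aleph_1$ in the first and $\non{\D^\theta}=\lambda^+$ in the second.
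\end{theorem}

\begin{proof}
For the first model add $\theta$ Cohen reals. For the second, force with the measure algebra of $\D^\theta$ and then add $\aleph_1$ Cohen reals. Both forcings are ccc, have size $\theta$, and add $\theta$ reals, which gives the assertions about cardinal arithmetic. In both models $\aleph_1$ Cohen reals form a non-meager set. By Lemma~\ref{lem:cube}, it suffices to estimate $\inj(\theta)$.

View the first forcing as adding $\aleph_1$ functions $\theta\to\w$ with finite conditions. Each block sequence lies in the extension by countably many of them. Any other one is generic over that extension, and so is injective on the union of infinitely many blocks. Hence $\inj(\theta)\leq\aleph_1$.

In the ground model $\theta=2^{\lambda^+}$. Lemma~\ref{lem:inj} provides $\lambda^+$ functions such that every countable subset of $\theta$ is mapped injectively by one of them. A ccc forcing preserves this property, so $\inj(\theta)\leq\lambda^+$ in the second model. For the reverse inequality, we first prove that the following holds after adding the random reals.
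\begin{itemize}
\item[$(\dagger)$] For any functions $f_i:\theta\to\lambda$, where $i<\lambda$, there is a block sequence $\langle I_n\rangle$ such that for each $i$, some value belongs to $f_i[I_n]$ for all but finitely many $n$.
\end{itemize}

Work in the ground model, with names $\dot f_i$. Represent $\dot f_i(\alpha)$ by a countably-valued function $F_{i,\alpha}:\D^\theta\to\lambda$, measurable for the product $\sigma$-algebra. For each $\alpha$, the functions $F_{i,\alpha}$ with $i<\lambda$ depend only on the coordinates in some set $J_\alpha$ of size $\lambda$. Since $(\lambda^+)^\lambda<\theta$, there are $\theta$ many $\alpha$ for which the $J_\alpha$ form a $\Delta$-system with root $R$, and the sets $J_\alpha\setminus R$ have the same size $\nu$. Identify each of the latter sets with $\nu$, and write
$$F_{i,\alpha}(x)\,=\,H_{i,\alpha}\big(x\rest R,\ x\rest(J_\alpha\setminus R)\big),\qquad H_{i,\alpha}:\D^R\times\D^\nu\to\lambda.$$
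There are at most $(\lambda^{\aleph_0})^\lambda=\lambda^+$ possible sequences $\langle H_{i,\alpha}:i<\lambda\rangle$. So infinitely many of our $\alpha$ have the same sequence. From these choose a block sequence with $|I_n|=n+1$.

Fix $i<\lambda$ and the value of $x\rest R$. As functions of the remaining coordinates, the $F_{i,\alpha}$ with $\alpha\in\bigcup_nI_n$ are independent, identically distributed, and countably-valued. Some value $v$ has probability $\varepsilon>0$, and the probability that no $\alpha\in I_n$ yields $v$ is $(1-\varepsilon)^{n+1}$. By the Borel--Cantelli lemma, $v$ almost surely occurs in all but finitely many blocks. The event that some value does so is measurable, as only countably many values are possible, and by Fubini's theorem it has probability $1$. Thus the conclusion of $(\dagger)$ is forced for every $i$.

Now work in the random extension. Let $\mathbb P$ be the poset of finite conditions adding $\aleph_1$ Cohen reals, so $|\mathbb P|\leq\lambda$. Let $\dot f_i$, for $i<\lambda$, be $\mathbb P$-names for functions $\theta\to\w$. For $i<\lambda$, $p\in\mathbb P$ and $\alpha<\theta$, choose
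$$g_{i,p}(\alpha)=(q,v)\in\mathbb P\times\w\quad\text{with}\quad q\leq p\ \text{ and }\ q\Vdash\dot f_i(\alpha)=v.$$
Apply $(\dagger)$ to the functions $g_{i,p}$, obtaining $\langle I_n\rangle$. For all $i$ and $p$, some pair $(q,v)$ belongs to $g_{i,p}[I_n]$ for all but finitely many $n$. Then $q\leq p$, and $q$ forces $v\in\dot f_i[I_n]$ for these $n$. By density, in the final model no $f_i$ is injective on the union of infinitely many $I_n$. Hence $\inj(\theta)>\lambda$.
\end{proof}

For a countably tight space with $\cfw\k<\nonM$, Corollary~\ref{cor:main} leaves an interval of possible values. The space $\k^\w$ realizes its upper end, and Theorem~\ref{thm:trees}(1) shows that the lower end can be attained. We do not know about the values in between.

\begin{question}
Is it consistent that some countably tight compact space $X$ without isolated points satisfies $\cfw\k<\non X<\nonM$, where $\k=\pi w_\downarrow(X)$?
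\end{question}

\end{document}
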